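\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On a sharp bound for the number of intermediate subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subfactor form of Wall's conjecture bounds the number of maximal
intermediate subfactors of an irreducible subfactor $N\subset M$ by
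$D=\dim N'\cap M_1$. Guralnick and Xu proved it for subfactors built
from solvable groups. It fails in general, and the best bound known for
arbitrary subfactors is exponential in $D$. We show that there are
always $O(D^{1+\frac14\log_2D})$ intermediate subfactors. In terms of
the index $n$ we prove the bound $7.372\,n^{\frac14\log_2n}$, and we
show that elementary abelian $2$-groups are extremal among all
irreducible subfactors.
\end{abstract}

\section{Introduction}

Throughout, $N\subset M$ is an inclusion of type $\mathrm{II}_1$
factors with finite index and $N'\cap M=\C$, and $M_1$ is its basic
construction. We write $\LL$ for the lattice of all intermediate
subfactors, including $N$ and $M$, and put
\[
n=[M:N],\qquad D=\dim N'\cap M_1 .
\]
One always has $D\le n$. When $N$ and $M$ are crossed products of a
factor by finite groups $H\le G$ acting outerly, $\LL$ is the lattice of
subgroups between $H$ and $G$, $n$ is the number of cosets of $H$, and
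$D$ is the number of double cosets.

Wall \cite{Wall} conjectured that a finite group has fewer maximal
subgroups than elements. The following generalization is due to Xu
\cite{Xu} and is the subject of the paper \cite{GX} of Guralnick and Xu.

\begin{conjecture}\label{wall}
The number of maximal intermediate subfactors of $N\subset M$ is less
than $D$.
\end{conjecture}

In \cite{GX} this is proved for intervals in solvable groups and for
subfactors coming from Kac algebras of Izumi--Kosaki type with solvable
groups. Burciu \cite{Bu} treated cocentral Kac algebras with solvable
groups. Some hypothesis is needed, since Wall's conjecture itself was
disproved in 2012 (cf.\ \cite{GHPS}, \cite{Lu}). For groups, Liebeck,
Pyber and Shalev \cite{LPS} obtained the substitute $O(|G|^{3/2})$ from
the classification of finite simple groups. The problem is then to find
what can replace $D$ in Conjecture \ref{wall} for an arbitrary
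subfactor.

The lattice $\LL$ is finite (cf.\ \cite{Wat}), and Longo \cite{Lo}
showed that $|\LL|\le n^{2n^2}$. Bakshi, Das, Liu and Ren \cite{BDLR}
proved that there are fewer than $3^D$ maximal intermediate subfactors
and that $|\LL|\le 9^n$. They also gave a quasi-polynomial bound when
$N'\cap M_1$ is abelian. The best general result we know is the recent
bound $|\LL|\le 2^{D-1}$ of Azzouz, Ghosh and Palcoux \cite{AGP}, which
is also the best we know for maximal subfactors alone. Our first theorem
replaces these exponential bounds by a quasi-polynomial one.

\begin{theorem}\label{mainD}
There is an absolute constant $C$ such that every irreducible subfactor
of finite index satisfies
\[
|\LL|\le C\,D^{1+\frac14\log_2D}.
\]
In particular this bounds the number of maximal, and of minimal,
intermediate subfactors.
\end{theorem}

An elementary abelian group of order $D=2^d$ has at least
$2^{\lfloor d^2/4\rfloor}$ subgroups, so this bound on $|\LL|$ is within
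a factor $O(D)$ of the truth. In terms of the index we obtain an exact
extremal result. Put
\[
\gamma_j=\prod_{i=1}^j(1-2^{-i}),\qquad \gamma=\lim_j\gamma_j,\qquad
c=\gamma^{-1}\sum_{j\in\Z}2^{-j^2}=7.3719\ldots,
\]
\[
\Phi(x)=\gamma\sum_{j\ge0}\frac{2^{-j^2}x^j}{\gamma_j^{\,2}} .
\]
We will see that $\Phi(2^d)$ is the number of subgroups of $(\Z/2)^d$.

\begin{theorem}\label{mainn}
Every irreducible subfactor of finite index $n$ satisfies
\[
|\LL|\le\Phi(n)<c\,n^{\frac14\log_2n}.
\]
Moreover $|\LL|=\Phi(n)$ if and only if $M$ is the crossed product of
$N$ by an outer (cocycle) action of an elementary abelian $2$-group.
\end{theorem}

For the subgroups of a finite group the exponent $\frac14$ was found by
Borovik, Pyber and Shalev \cite{BPS}. The bound $c\,n^{\frac14\log_2n}$
was proved by Fusari and Spiga \cite{FS} for subgroup lattices, and by
Palcoux and Spiga \cite{PS} for intervals in them. These papers also
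show that neither $\frac14$ nor $c$ can be lowered. Thus the optimal
bound for groups holds unchanged for subfactors, with no assumption on
the depth or the index. For maximal subfactors alone we do not expect
our bounds to be optimal. We do not prove the polynomial bound
conjectured in \cite{BDLR}, and in the solvable cases of \cite{GX} the
linear bound proved there is stronger than ours (cf.\ \S\ref{appsection}).

The proofs for groups count generating tuples. When $N'\cap M_1$ is not
abelian there is no finite set of elements to count, and we proceed as
follows. On $k$-tuples $x$ in a group $G$ consider the function
$B_k(x)=|\la x\ra|^{-1}$. Then $\sum_xB_k(x)^k$ tends to the number of
subgroups of $G$ as $k\to\infty$. Since a new generator at least doubles
a subgroup, the sums $\sum_xB_k(x)^r$ satisfy a recursive inequality in
$k$ and $r$. We construct a positive operator $B_k$ in a tensor power of
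$N'\cap M_1$ whose moments have the same two properties. It is modelled
on the random subproducts of Erd\H{o}s and R\'enyi \cite{ER}. For groups,
the idea of comparing random generation with the elementary abelian case
appears in Pak \cite{Pak} and in \cite{PS}.

In \S\ref{convsection} we introduce a substitute for the multiplicative
unitary of a Kac algebra. In \S\ref{momentsection} we define $B_k$ and
estimate its moments. Theorems \ref{mainn} and \ref{mainD} are proved in
\S\ref{indexsection} and \S\ref{ranksection}. In \S\ref{appsection} we
give consequences for Kac algebras, groups and fusion categories, and
state what remains open.

\section{Convolution on the second higher relative commutant}
\label{convsection}

Let $\A=N'\cap M_1$, the algebra of $N$-$N$ bimodule endomorphisms of
$L^2(M)$. Let $\Tr$ be $n$ times the normalized trace of $M_1$. For
$Q\in\LL$ the Jones projection $e_Q\in\A$ determines $Q$, and
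$\Tr(e_Q)=[Q:N]$. We write $e=e_N$, so that $e\le e_Q$ and $\Tr(e)=1$.

Decompose $L^2(M)=\bigoplus_X\mu_XX$ into irreducible bimodules $X$,
with multiplicities $\mu_X\ge1$ and dimensions $d_X$. Let $z_X$ be the
corresponding minimal central projections of $\A$. Then $\A z_X$ is the
algebra of $\mu_X\times\mu_X$ matrices, and its minimal projections have
trace $d_X$. For the trivial bimodule $z_X=e$. With
$\kappa_X=d_X/\mu_X$ we have
\[
D=\sum_X\mu_X^2,\qquad n=\sum_X\kappa_X\mu_X^2 .
\]

Let $\HH$ be $\A$ with the inner product $\la x,y\ra=\Tr(xy^*)$. The
algebra $\A$ acts on $\HH$ by left multiplication. Let
$m:L^2(M)\otimes_NL^2(M)\to L^2(M)$ be the multiplication map, so that
$mm^*=n$, and put
\[
x\star y=m(x\otimes_Ny)m^*,\qquad \lambda(x)y=x\star y,\qquad
\rho(x)y=y\star x .
\]
The convolution $\star$ is $\sqrt n$ times the usual coproduct of
$2$-boxes. We use the following standard facts about it (cf.\
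\cite{Bi}, \cite{Liu}, \cite[\S2]{BDLR}).

\begin{itemize}
\item[(F1)] The product $\star$ is associative with unit $e$. We have
$\Tr(x\star y)=\Tr(x)\Tr(y)$ and $x\star1=1\star x=\Tr(x)1$.
\item[(F2)] The contragredient $x\mapsto\bar x$ is a trace preserving
$*$-antiautomorphism of $\A$, and $\overline{z_X}=z_{\bar X}$. With
$x^\sharp=\bar x^*$ we have $\lambda(x)^*=\lambda(x^\sharp)$ and
$\rho(x)^*=\rho(x^\sharp)$. The map $\sharp$ is antiunitary on $\HH$.
\item[(F3)] $e_Q\star e_Q=[Q:N]\,e_Q$ for every $Q\in\LL$.
\end{itemize}

\begin{definition}
Fix an orthonormal basis $(a_i)$ of $\HH$ consisting of self-adjoint
elements, each lying in one block $\A z_X$. Define elements of
$\A\otimes B(\HH)$ by
\[
W=\sum_ia_i\otimes\lambda(a_i),\qquad
\widetilde W=\sum_ia_i\otimes\rho(a_i).
\]
Let $\omega$ denote the slice map given by the state
$\la\,\cdot\,e,e\ra$ on the factor $B(\HH)$.
\end{definition}

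In depth $2$, $W$ is a version of the multiplicative unitary, and the
equation in (2) below is the one defining the pre-subgroups of Baaj,
Blanchard and Skandalis \cite{BBS}. Part (1) is a matrix valued form of
an endpoint case of the Hausdorff--Young inequality of \cite{JLW}.

\begin{lemma}\label{W}
\begin{itemize}
\item[(1)] $\|W\|\le1$ and $\|\widetilde W\|\le1$.
\item[(2)] For $Q\in\LL$ the unit vector $f_Q=[Q:N]^{-1/2}e_Q$ satisfies
\[
W(f_Q\otimes f_Q)=W^*(f_Q\otimes f_Q)=f_Q\otimes f_Q .
\]
\item[(3)] $\omega(W)=e$ and $\omega(W^*W)=\sum_X\kappa_X^{-1}z_X$. In
particular $\kappa_X\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\la a_ia,b\ra=\la ab^*,a_i\ra$, for $a,b,x,y\in\HH$ we have
\begin{equation}\label{form}
\la W(a\otimes x),b\otimes y\ra=\la(ab^*)\star x,y\ra .
\end{equation}
Give the space of bimodule maps $L^2(M)\otimes_NL^2(M)\to L^2(M)$ the
inner product $\Tr(SS'^*)$. Define two linear maps from $\HH\otimes\HH$
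to this space by
\[
U_1(a\otimes x)=m(a\otimes_Nx),\qquad
U_2(b\otimes y)=y\,m(b\otimes_N1).
\]
By (F1),
\begin{align*}
\la U_1(a\otimes x),U_1(b\otimes y)\ra&=\Tr\big((ab^*)\star(xy^*)\big)
 =\la a,b\ra\la x,y\ra,\\
\la U_2(a\otimes x),U_2(b\otimes y)\ra&=\Tr\big(x\,((ab^*)\star1)\,y^*\big)
 =\la a,b\ra\la x,y\ra,
\end{align*}
so both are isometries. The right side of (\ref{form}) equals
$\la U_1(a\otimes x),U_2(b\otimes y)\ra$. Hence $W=U_2^*U_1$ is a
contraction. The same argument with $m(x\otimes_Na)$ and
$y\,m(1\otimes_Nb)$ applies to $\widetilde W$. This proves (1).

By (\ref{form}) and (F3),
$\la W(f_Q\otimes f_Q),f_Q\otimes f_Q\ra=1$, and (2) follows from (1).
Finally $\lambda(a_i)e=a_i$, so $\omega(W)=\sum_i\la a_i,e\ra a_i=e$ and
$\omega(W^*W)=\sum_ia_ia_i^*$. The last sum does not depend on the
orthonormal basis. Computing it with matrix units divided by
$\sqrt{d_X}$ gives (3).
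\end{proof}

\section{Moment estimates}\label{momentsection}

We begin with a trace inequality which has nothing to do with
subfactors. For a faithful positive trace $\tau$ on a finite dimensional
$C^*$-algebra put $\|x\|_p=\tau(|x|^p)^{1/p}$. We need H\"older's
inequality and the three lines theorem for these norms (cf.\ \cite{PX}).
The latter says that if $F$ is bounded and analytic on the strip
$0\le\mathrm{Re}\,\zeta\le1$, with $\|F(iy)\|\le1$ and
$\|F(1+iy)\|_2\le K$ for real $y$, then $\|F(2/p)\|_p^p\le K^2$ for
$2\le p<\infty$.

\begin{lemma}\label{trace}
Let $\Lambda\ge0$, let $h$ be a self-adjoint contraction, and let
$r\ge2$ be an integer. Put $E=\tau(\Lambda^{r-1}h\Lambda h)$. Then
\[
\tau\big(((1+h)\Lambda)^r\big)\le
\tau(\Lambda^r)+r\,\tau(h\Lambda^r)+(2^r-r-1)E,
\qquad \tau(h\Lambda^r)^2\le\tau(\Lambda^r)E .
\]
\end{lemma}

\begin{proof}
We first claim that for real $u,v\ge1$ with $u+v=r$,
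\begin{equation}\label{two}
\|\Lambda^{u/2}h\Lambda^{v/2}\|_2^2=\tau(\Lambda^uh\Lambda^vh)\le E .
\end{equation}
Let $P_\xi$ be the spectral projections of $\Lambda$. The numbers
$\tau(P_\xi hP_\eta h)$ are nonnegative and symmetric in $\xi,\eta$. So
(\ref{two}) follows from
\[
\xi^{r-1}\eta+\xi\eta^{r-1}-\xi^u\eta^v-\xi^v\eta^u
=\xi\eta(\xi^{u-1}-\eta^{u-1})(\xi^{v-1}-\eta^{v-1})\ge0 .
\]
Since $\tau(h\Lambda^r)=\tau(\Lambda^{r/2}\cdot\Lambda^{r/4}h\Lambda^{r/4})$,
the Cauchy--Schwarz inequality and (\ref{two}) with $u=v=r/2$ give the
second assertion.

Apply the three lines theorem to
$F(\zeta)=\Lambda^{\zeta u/2}h\Lambda^{\zeta v/2}$, with powers taken on
the support of $\Lambda$. By (\ref{two}) we obtain
\begin{equation}\label{pnorm}
\|\Lambda^{u/p}h\Lambda^{v/p}\|_p^p\le E\qquad(p\ge2).
\end{equation}
Now expand $((1+h)\Lambda)^r$ into $2^r$ words. Those with at most one
$h$ contribute $\tau(\Lambda^r)+r\tau(h\Lambda^r)$. Each of the other
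$2^r-r-1$ words has the same trace as a product
\[
\prod_{i=1}^j\Lambda^{s_{i-1}/2}h\Lambda^{s_i/2},\qquad
j\ge2,\quad s_i\ge1,\quad s_1+\dots+s_j=r,\quad s_0=s_j .
\]
Put $p_i=2r/(s_{i-1}+s_i)$. Then $p_i\ge2$ and $\sum_i1/p_i=1$. The
numbers $u=p_is_{i-1}/2$ and $v=p_is_i/2$ are at least $1$ and have sum
$r$. By (\ref{pnorm}) the $i$-th factor has $p_i$-norm at most
$E^{1/p_i}$. By H\"older's inequality the trace of the word has modulus
at most $E$.
\end{proof}

For the rest of this section fix a central projection $z\in\A$ and a
bimodule $X$ with $z_X\le z$. For Theorem \ref{mainn} only the case
$z=1$, $z_X=e$ is needed. Put
\[
\A_k=\A z_X\otimes(\A z)^{\otimes k},
\]
and number the tensor factors $0,1,\dots,k$. We write $\Tr$ also for the
product trace on $\A_k$, and for its product with the usual trace of
$B(\HH)$. In $\A_k\otimes B(\HH)$ let $W_0$ be the copy of
$(z_X\otimes1)W$ in factor $0$ and $B(\HH)$. For $i\ge1$ let $W_i$ be
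the copy of $(z\otimes1)W$ in factor $i$ and $B(\HH)$. Define
$\widetilde W_i$ in the same way.

\begin{definition}
For integers $k,r\ge0$ put
\[
T_k=\frac{1+W_k}2\cdots\frac{1+W_1}2\,W_0,\qquad
B_k=\omega(T_k^*T_k)\in\A_k,\qquad S_k(r)=\Tr(B_k^r),
\]
where $B_k^0$ is the unit of $\A_k$.
\end{definition}

By Lemma \ref{W}(3) we have $B_0=\kappa_X^{-1}z_X$, so
\begin{equation}\label{start}
S_0(r)=\mu_Xd_X\kappa_X^{-r}.
\end{equation}
The next lemma shows that the moments $S_k(r)$ detect intermediate
subfactors.

\begin{lemma}\label{lower}
Let $\F$ be a set of intermediate subfactors $Q$ with $e_Q\le z$. For
every integer $s\ge0$,
\[
\sum_{Q\in\F}\Tr(z_Xe_Q)\,[Q:N]^{-s}\le\liminf_{k\to\infty}S_k(k+s).
\]
\end{lemma}

\begin{proof}
Denote the left side by $\Sigma$. We may assume that $\F$ is finite and
nonempty, and that $z_Xe_Q\ne0$ for all $Q\in\F$. Let $r=k+s\ge2$. Fix
$Q\in\F$, put $q=[Q:N]$, and consider the projection
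$\psi_Q=z_Xe_Q\otimes e_Q^{\otimes k}$ as a vector in $L^2(\A_k,\Tr)$.
Since $z$ and $z_X$ are central, Lemma \ref{W}(2) shows that every
$W_i^*$ fixes $\psi_Q\otimes f_Q$. Hence so does $T_k^*$. As
$\la e,f_Q\ra=q^{-1/2}$, we get
\[
\Tr(B_k\psi_Q)=\|T_k(\psi_Q\otimes e)\|^2\ge
\frac{|\la T_k(\psi_Q\otimes e),\psi_Q\otimes f_Q\ra|^2}{\Tr(\psi_Q)}
=q^{-1}\Tr(\psi_Q).
\]
By Jensen's inequality
$\Tr(B_k^{r/2}\psi_Q)\ge q^{-r/2}\Tr(\psi_Q)=q^{k-r/2}\Tr(z_Xe_Q)$.
So $\Xi=\sum_{Q\in\F}[Q:N]^{-r/2}\psi_Q$ satisfies
$\Tr(B_k^{r/2}\Xi)\ge\Sigma$, and therefore
$\Sigma^2\le S_k(r)\Tr(\Xi^2)$. On the other hand
\[
\Tr(\Xi^2)=\sum_{P,Q\in\F}([P:N][Q:N])^{-s/2}\,\Tr(z_Xe_Pe_Q)\,
\la f_P,f_Q\ra^k .
\]
For $P\ne Q$ the unit vectors $f_P,f_Q$ are not proportional, so
$|\la f_P,f_Q\ra|<1$. Thus $\Tr(\Xi^2)\to\Sigma$, and the lemma follows.
\end{proof}

We turn to upper bounds. Let $\pi\in B(\HH)$ be the projection onto
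$\C e$. Elements of $B(\HH)$ will be regarded as elements of
$\A_k\otimes B(\HH)$. Put
\[
\Lambda_k=T_k\pi T_k^*,\qquad
\widetilde T_k=\widetilde W_0\,\frac{1+\widetilde W_1}2\cdots
\frac{1+\widetilde W_k}2 .
\]
Since $\pi T_k^*T_k\pi=B_k\otimes\pi$, we have
$\Tr(\Lambda_k^r)=S_k(r)$ for $r\ge1$.

\begin{lemma}\label{bessel}
For every orthonormal family $(b_i)$ in $\HH$,
\[
\sum_i\lambda(b_i)\Lambda_k\lambda(b_i)^*\le
\widetilde T_k\widetilde T_k^*\le1 .
\]
\end{lemma}

\begin{proof}
Write $T_k=\sum_\alpha t_\alpha\otimes\lambda(x_\alpha)$ with
$t_\alpha\in\A_k$ and $x_\alpha\in\A$. The map $\lambda(x)\mapsto\rho(x)$
reverses products, and different tensor factors of $\A_k$ commute. Hence
$\sum_\alpha t_\alpha\otimes\rho(x_\alpha)=\widetilde T_k$. For
$b\in\HH$ we have $\lambda(b)\lambda(x)e=b\star x=\rho(x)b$. It follows
that
$\lambda(b_i)\Lambda_k\lambda(b_i)^*=\widetilde T_k\pi_i\widetilde T_k^*$,
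where $\pi_i$ is the projection onto $\C b_i$. Now $\sum_i\pi_i\le1$,
and $\widetilde T_k$ is a contraction by Lemma \ref{W}(1).
\end{proof}

\begin{proposition}\label{rec}
Let $k\ge0$ and $r\ge1$. If $z=1$, then
\begin{equation}\label{rec1}
S_{k+1}(r)\le 2^{-r}n\,S_k(r)+(1-2^{-r})\,S_k(r-1).
\end{equation}
For arbitrary $z$, with $t=\Tr(z)$,
\begin{equation}\label{rec2}
S_{k+1}(r)\le(1+\tfrac1r)\,2^{-r}t\,S_k(r)+(1+r^32^{-r})\,S_k(r-1).
\end{equation}
\end{proposition}

\begin{proof}
We work in $\A_{k+1}\otimes B(\HH)$, and write $T,\Lambda$ for
$T_k,\Lambda_k$ tensored with the unit of factor $k+1$. Let
$h=\frac12(W_{k+1}+W_{k+1}^*)$. As $W_{k+1}$ is a contraction,
$(1+W_{k+1})^*(1+W_{k+1})\le2(1+h)$, and so
$B_{k+1}\le\frac12\omega(T^*(1+h)T)$. The function $x\mapsto\Tr(x^r)$ is
monotone on positive elements. Therefore
\begin{equation}\label{step}
2^rS_{k+1}(r)\le\Tr\big((\pi T^*(1+h)T\pi)^r\big)
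=\Tr\big(((1+h)\Lambda)^r\big).
\end{equation}
We estimate the terms in Lemma \ref{trace}. First,
$\Tr(\Lambda^r)=t\,S_k(r)$.

Next, $h=\sum_ia_i\otimes h_i$, where $a_i$ runs over the basis elements
in $\A z$, placed in factor $k+1$, and
$h_i=\frac12(\lambda(a_i)+\lambda(a_i^\sharp))$. The partial trace of
$h\Lambda h$ over factor $k+1$ is
\[
\sum_ih_i\Lambda_kh_i\le
\frac12\sum_i\lambda(a_i)\Lambda_k\lambda(a_i)^*
+\frac12\sum_i\lambda(a_i^\sharp)\Lambda_k\lambda(a_i^\sharp)^* .
\]
Both $(a_i)$ and $(a_i^\sharp)$ are orthonormal. So for $r\ge2$ Lemma
\ref{bessel} gives
\begin{equation}\label{Ebound}
E=\Tr(\Lambda^{r-1}h\Lambda h)\le
\Tr(\Lambda_k^{r-1}\widetilde T_k\widetilde T_k^*)\le S_k(r-1).
\end{equation}

Suppose that $z=1$. Since $\sum_i\Tr(a_i)a_i=1$, the partial trace of
$h$ over factor $k+1$ is $\lambda(1)$. By (F1) this is the rank one
operator $x\mapsto\la x,1\ra1$. With
$T_k=\sum_\alpha t_\alpha\otimes\lambda(x_\alpha)$ as before, we get
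$\omega(T_k^*\lambda(1)T_k)=w^*w$, where
$w=\sum_\alpha\Tr(x_\alpha)t_\alpha$. The functional
$\lambda(x)\mapsto\Tr(x)$ is multiplicative by (F1), and the associated
slice map sends each $W_i$ to the unit of $\A_k$. Hence $w=1$, and
\[
\Tr(h\Lambda^r)=\Tr(\lambda(1)\Lambda_k^r)
=\Tr(B_k^{r-1}w^*w)=S_k(r-1).
\]
For $r=1$ this and (\ref{step}) give (\ref{rec1}). For $r\ge2$,
(\ref{step}), (\ref{Ebound}) and Lemma \ref{trace} give
\[
2^rS_{k+1}(r)\le nS_k(r)+rS_k(r-1)+(2^r-r-1)S_k(r-1),
\]
which is again (\ref{rec1}).

For general $z$ and $r\ge2$ we use the second assertion of Lemma
\ref{trace} instead:
\[
r\,\Tr(h\Lambda^r)\le r\sqrt{tS_k(r)S_k(r-1)}
\le\tfrac1r\,tS_k(r)+\tfrac14r^3S_k(r-1).
\]
This yields (\ref{rec2}). For $r=1$, (\ref{rec2}) follows from
(\ref{step}) and $h\le1$.
\end{proof}

It remains to solve such recursions. Let $\sigma_j$ be the complete
homogeneous symmetric polynomial of degree $j$, with $\sigma_0=1$. If
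$S_{k+1}(r)\le\alpha_rS_k(r)+\beta_rS_k(r-1)$ for $k\geq 0$ and $r\ge1$,
where $\alpha_r,\beta_r\ge0$, then for $s\ge0$
\begin{equation}\label{paths}
S_k(k+s)\le\sum_{j=0}^kS_0(j+s)\,
\sigma_j(\alpha_{j+s},\dots,\alpha_{k+s})\prod_{r=j+s+1}^{k+s}\beta_r .
\end{equation}
Indeed, apply the recursion $k$ times and collect the terms in which the
first summand is chosen exactly $j$ times. In such a term $r$ descends
from $k+s$ to $j+s$, and it pauses at a multiset of $j$ values in this
range. If the recursion is an equality, so is (\ref{paths}). We shall
also use two classical facts:
\begin{equation}\label{euler}
\sigma_j(2^{-l},2^{-l-1},\dots)=\frac{2^{-lj}}{\gamma_j},\qquad
\gamma^{-1}\sum_{j\ge0}2^{jy-j^2}\le c\,2^{y^2/4}\quad(y\in\mathbb R).
\end{equation}
The first is Euler's identity. For the second, complete the square and
note that, by Poisson summation, $\sum_{j\in\Z}2^{-(j-x)^2}$ is largest
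at $x=0$ (cf.\ \cite{PS}).

\section{The bound in terms of the index}\label{indexsection}

In this section $z=1$ and $X$ is the trivial bimodule. Thus
$\A_k=\A^{\otimes k}$, $W_0=1$, $S_0(r)=1$, and $\Tr(z_Xe_Q)=1$ for all
$Q\in\LL$. Let $R_k(r)$ be the solution of (\ref{rec1}) with equality
and with $R_0(r)=1$. By Proposition \ref{rec}, $S_k(r)\le R_k(r)$. By
(\ref{paths}), (\ref{euler}) and dominated convergence,
\begin{equation}\label{limit}
\lim_{k\to\infty}R_k(k+s)=
\sum_{j\ge0}\frac{\gamma}{\gamma_j\gamma_{j+s}}\,n^j2^{-j(j+s)} .
\end{equation}
For $s=0$ this is $\Phi(n)$. Since
$\gamma/(\gamma_j\gamma_{j+s})<\gamma^{-1}$, Lemma \ref{lower} and
(\ref{euler}) give the following.

\begin{theorem}\label{weighted}
For every integer $s\ge0$,
\[
\sum_{Q\in\LL}[Q:N]^{-s}\le
\sum_{j\ge0}\frac{\gamma}{\gamma_j\gamma_{j+s}}\,n^j2^{-j(j+s)}
<c\,2^{(\log_2n-s)^2/4}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainn}]
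The inequalities are the case $s=0$ of Theorem \ref{weighted}.

Let $G=(\Z/2)^d$ and $n=2^d$. Adjoining an element to a tuple $x\in G^k$
leaves $\la x\ra$ unchanged in $|\la x\ra|$ cases and doubles it in all
other cases. Hence $\sum_{x\in G^k}|\la x\ra|^{-r}$ satisfies
(\ref{rec1}) with equality, and so it equals $R_k(r)$. Thus $R_k(k)$ is
the sum, over all subgroups $K\le G$, of the probability that $k$ random
elements of $K$ generate $K$. Letting $k\to\infty$ we see that $G$ has
$\Phi(n)$ subgroups. So $|\LL|=\Phi(n)$ for a crossed product by $G$.

Conversely suppose that $|\LL|=\Phi(n)$, and put
$\Delta_k=R_k(k)-S_k(k)\ge0$. By Lemma \ref{lower} and (\ref{limit}),
$\Delta_k\to0$. By (\ref{rec1}),
$\Delta_{k+1}\ge(1-2^{-k-1})\Delta_k$, so $\Delta_l\ge\gamma\Delta_k$
for $l\ge k$. Hence all $\Delta_k$ vanish, and (\ref{rec1}) is an
equality whenever $r=k+1$.

Take $k=0$ and $r=1$. By Lemma \ref{W}(3), $S_1(1)=(n+2+D)/4$, while
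$R_1(1)=(n+1)/2$. So $D=n$, and $\kappa_X=1$ for every $X$.

Take $k=1$ and $r=2$. Equality in (\ref{Ebound}) shows that
$\widetilde T_1^*=\frac12(1+\widetilde W^*)$ is isometric on the range
of $\Lambda_1$ in $\HH\otimes\HH$. Hence $\widetilde W^*$ fixes this
range pointwise. The range contains $1\otimes e+\Omega$, where
\[
\Omega=\sum_ia_i\otimes a_i=W(1\otimes e)=\widetilde W(1\otimes e).
\]
Since $\|\Omega\|^2=D=n=\|1\otimes e\|^2$ and $\widetilde W$ is a
contraction, $\widetilde W^*\Omega=1\otimes e$. Therefore
$\Omega=\widetilde W^*(1\otimes e)=\sum_ia_i\otimes\bar a_i$. So the
contragredient is the identity map. As it is an antiautomorphism, $\A$
is abelian. Thus every $X$ has $d_X=\mu_X=1$ and $X\cong\bar X$. A
sub-bimodule of $L^2(M)$ of dimension one is generated by a unitary of
$M$ normalizing $N$ (cf.\ \cite{PP}). It follows that $M$ is the crossed
product of $N$ by an outer cocycle action of the group formed by these
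bimodules. Every element of this group is its own inverse, so it is an
elementary abelian $2$-group.
\end{proof}

\begin{corollary}\label{layers}
Let $1\le q\le\sqrt n$. The number of $Q\in\LL$ with $[Q:N]\le q$ is at
most $8\,(n/q)^{\log_2q}$. The same holds for the number of $Q\in\LL$
with $[M:Q]\le q$.
\end{corollary}

\begin{proof}
Put $d=\log_2n$ and $a=\log_2q$, and choose an integer $s\ge0$ with
$s=d-2a+\epsilon$ and $|\epsilon|\le\frac12$. By Theorem \ref{weighted}
the first number is at most
\[
c\,2^{as+(d-s)^2/4}=c\,2^{\epsilon^2/4}\,2^{a(d-a)}\le8\cdot2^{a(d-a)} .
\]
For the second, apply this to $M\subset M_1$.
\end{proof}

The group $(\Z/2)^d$ has at least $2^{a(d-a)}$ subgroups of order $2^a$,
so Corollary \ref{layers} is sharp up to the factor $8$.

\section{The bound in terms of the second higher relative commutant}
\label{ranksection}

The index can be arbitrarily large when $D$ is fixed. To remove it from
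the estimate we sort the intermediate subfactors according to their
heaviest constituent.

\begin{proof}[Proof of Theorem \ref{mainD}]
For each $Q\in\LL$ choose, among the $X$ with $z_Xe_Q\ne0$, one for
which $\kappa_X$ is largest. Fix $X$, and let $\F_X$ be the set of $Q$
for which $X$ was chosen. Let $z$ be the sum of all $z_Y$ with
$\kappa_Y\le\kappa_X$. Every $Q\in\F_X$ satisfies $e_Q\le z$ and
$\Tr(z_Xe_Q)\ge d_X$, and
\[
t=\Tr(z)=\sum_{\kappa_Y\le\kappa_X}\kappa_Y\mu_Y^2\le\kappa_XD .
\]
We apply (\ref{paths}) with $s=0$ to the recursion (\ref{rec2}). Put
$\beta=\prod_{r\ge1}(1+r^32^{-r})<\infty$. For $r\ge j\ge1$ the
coefficient $\alpha_r$ is at most $(1+\frac1j)2^{-r}t$, and
$(1+\frac1j)^j<3$. Using (\ref{start}) and (\ref{euler}) we obtain
\[
S_k(k)\le3\beta\,\mu_Xd_X\sum_{j\ge0}
\frac{(t/\kappa_X)^j\,2^{-j^2}}{\gamma_j}
\le3\beta c\,\mu_Xd_X\,D^{\frac14\log_2D}.
\]
By Lemma \ref{lower}, $d_X|\F_X|\le\liminf_kS_k(k)$. Hence
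$|\F_X|\le3\beta c\,\mu_XD^{\frac14\log_2D}$. Summing over $X$ and using
$\sum_X\mu_X\le D$ proves the theorem with $C=3\beta c$.
\end{proof}

\begin{remark}
The upper bounds use only the formula for $\star$ and the facts
(F1)--(F3). These hold for any connected Q-system in a unitary tensor
category. So the bounds are also valid for irreducible finite index
subfactors of type $\mathrm{III}$.
\end{remark}

\section{Kac algebras, groups and maximal subfactors}\label{appsection}

We record what our theorems say in the three settings which motivate
\cite{GX}.

\begin{corollary}
\begin{itemize}
\item[(1)] A Kac algebra of dimension $n$ has at most $\Phi(n)$ right
(or left) coideal $*$-subalgebras.
\item[(2)] If a subgroup $H$ of a finite group $G$ has $D$ double
cosets, then at most $CD^{1+\frac14\log_2D}$ subgroups of $G$ contain
$H$.
\item[(3)] A unitary fusion category with $D$ simple objects has at most
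$CD^{1+\frac14\log_2D}$ fusion subcategories.
\end{itemize}
\end{corollary}

\begin{proof}
In (1), the coideal $*$-subalgebras correspond bijectively to the
intermediate subfactors of the associated depth $2$ subfactor, which has
index $n$ \cite{ILP}. For (2), use the crossed products by $H$ and $G$.
In (3), the fusion subcategories correspond bijectively to the
intermediate subfactors of the Longo--Rehren subfactor \cite{I}, whose
second higher relative commutant has dimension $D$.
\end{proof}

The previous bound in (1) was $2^{n-1}$, proved in \cite{AGP} for all
semisimple Hopf algebras over $\C$. In (2) and (3) the relative
commutant is abelian, and a quasi-polynomial bound with a larger
exponent can be had by counting generating sets.

Two questions are left open. The first is whether the extra factor $D$
in Theorem \ref{mainD} can be removed, as it can when $D$ is replaced by
the index. The second is the following weakening of Conjecture
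\ref{wall}, proposed in \cite{BDLR} in the equivalent form for minimal
subfactors.

\begin{conjecture}\label{poly}
The number of maximal intermediate subfactors of an irreducible
subfactor is bounded by a polynomial in the index.
\end{conjecture}

Corollary \ref{layers} gives such a bound for the subfactors $Q$ with
$[M:Q]$ or $[Q:N]$ bounded, and Theorem \ref{mainn} gives a
quasi-polynomial bound for all $Q$. Our argument does not use
maximality, and by Theorem \ref{mainn} no better bound holds for the
whole lattice. Conjecture \ref{poly} appears to lie deeper. For a
nonabelian finite simple group $S$, the group $S\times S$ has
$|\mathrm{Aut}(S)|$ diagonal maximal subgroups. So the conjecture
implies that $|\mathrm{Aut}(S)|$ is bounded by a power of $|S|$, and the
proofs of this that we know rely on the classification of finite simple
groups (cf.\ \cite[\S4]{GX}).

\begin{thebibliography}{99}

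\bibitem{AGP} T.~A. Azzouz, M. Ghosh and S. Palcoux, \emph{Local Ocneanu
rigidity for separable algebra objects}, arXiv:2609.10440.

\bibitem{BBS} S. Baaj, E. Blanchard and G. Skandalis, \emph{Unitaires
multiplicatifs en dimension finie et leurs sous-objets}, Ann. Inst.
Fourier 49 (1999).

\bibitem{BDLR} K.~C. Bakshi, S. Das, Z. Liu and Y. Ren, \emph{An angle
between intermediate subfactors and its rigidity}, Trans. Amer. Math.
Soc. 371 (2019); arXiv:1710.00285.

\bibitem{Bi} D. Bisch, \emph{A note on intermediate subfactors}, Pacific
J. Math. 163 (1994), 201--216.

\bibitem{BPS} A.~V. Borovik, L. Pyber and A. Shalev, \emph{Maximal
subgroups in finite and profinite groups}, Trans. Amer. Math. Soc. 348
(1996), 3745--3761.

\bibitem{Bu} S. Burciu, \emph{On coideal subalgebras of cocentral Kac
algebras and a generalization of Wall's conjecture}, arXiv:1203.5491.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{Probabilistic methods in
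group theory}, J. Analyse Math. 14 (1965).

\bibitem{FS} M. Fusari and P. Spiga, \emph{On the maximum number of
subgroups of a finite group}, J. Algebra 635 (2023), 486--526.

\bibitem{GHPS} R. Guralnick, T. Hodge, B. Parshall and L. Scott,
\emph{AIM workshop: counterexample to Wall's conjecture}, 2012.

\bibitem{GX} R. Guralnick and F. Xu, \emph{On a subfactor generalization
of Wall's conjecture}, J. Algebra 332 (2011); arXiv:1006.5947.

\bibitem{I} M. Izumi, \emph{The structure of sectors associated with
Longo--Rehren inclusions I}, Comm. Math. Phys. 213 (2000).

\bibitem{ILP} M. Izumi, R. Longo and S. Popa, \emph{A Galois
correspondence for compact groups of automorphisms of von Neumann
algebras with a generalization to Kac algebras}, J. Funct. Anal. 155
(1998).

\bibitem{JLW} C. Jiang, Z. Liu and J. Wu, \emph{Noncommutative
uncertainty principles}, J. Funct. Anal. 270 (2016).

\bibitem{LPS} M.~W. Liebeck, L. Pyber and A. Shalev, \emph{On a
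conjecture of G.~E. Wall}, J. Algebra 317 (2007).

\bibitem{Liu} Z. Liu, \emph{Exchange relation planar algebras of small
rank}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{Lo} R. Longo, \emph{Conformal subnets and intermediate
subfactors}, Comm. Math. Phys. 237 (2003).

\bibitem{Lu} F. L\"ubeck, \emph{Computation of Kazhdan--Lusztig
polynomials and some applications to finite groups}, arXiv:1610.07055.

\bibitem{Pak} I. Pak, \emph{What do we know about the product
replacement algorithm?}, in Groups and Computation III, de Gruyter,
2001, 301--347.

\bibitem{PS} S. Palcoux and P. Spiga, \emph{Sharp bounds for intervals
in finite subgroup lattices}, arXiv:2609.10343.

\bibitem{PP} M. Pimsner and S. Popa, \emph{Entropy and index for
subfactors}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces},
in Handbook of the Geometry of Banach Spaces, Vol.~2, North-Holland,
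2003.

\bibitem{Wall} G.~E. Wall, \emph{Some applications of the Eulerian
functions of a finite group}, J. Austral. Math. Soc. 2 (1961).

\bibitem{Wat} Y. Watatani, \emph{Lattices of intermediate subfactors},
J. Funct. Anal. 140 (1996).

\bibitem{Xu} F. Xu, \emph{On intermediate subfactors of Goodman--de la
Harpe--Jones subfactors}, arXiv:1002.2744.

\end{thebibliography}

\end{document}
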